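\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Os}{O^*}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Tight lower bounds for three robust estimators\\ in unbounded dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor in the exponent, the time needed to compute three estimators of robust statistics. Each of them retains $h$ out of $n$ given points in $\R^d$, chosen so as to minimize
\begin{itemize}
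\item[i)] the sum of their squared distances to an $r$-dimensional subspace (principal component analysis with outliers),
\item[ii)] the determinant of their covariance matrix (the MCD estimator), or
\item[iii)] the volume of their smallest enclosing ellipsoid (the MVE estimator).
\end{itemize}
All three can be computed in $n^{O(d^2)}$ time, while the known lower bounds stop at $n^{\Omega(d)}$. We close this gap: under the Exponential Time Hypothesis, each problem requires $n^{\Omega(d^2)}$ time. For the first one, the optimal exponent is $\Theta(r(d-r))$ over the whole range of ranks~$r$.
\end{abstract}

\section{Introduction}

A single bad observation can ruin a least-squares fit. A classical remedy is to keep only $h$ of the $n$ data points, namely those that can be fitted best. This paper asks how the cost of finding them depends on the dimension $d$. We consider principal component analysis (PCA) with outliers, and Rousseeuw's two estimators of location and scatter~\cite{Rou85}, the minimum covariance determinant (MCD) and the minimum volume ellipsoid (MVE).

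The fitted object, a subspace or an ellipsoid, has up to $\Theta(d^2)$ degrees of freedom, and the exact algorithms go through $n^{O(d^2)}$ combinatorially different candidates. To our knowledge, no lower bound beyond $n^{\Omega(d)}$ has been shown for any of the three problems. Thus it has been open whether the right exponent is linear or quadratic in $d$. The usual source of hardness is \emph{exact fit}, the question whether $h$ of the points lie on a common flat. It cannot decide the matter, because trying all flats spanned by the points takes only $n^{O(d)}$ time.

\paragraph{Results.}
The input consists of $n$ points in $\R^d$, an integer $h$ and a rational threshold. We treat three questions:
\begin{itemize}
\item[i)] Are there $h$ points and an $r$-dimensional linear subspace such that the sum of the squared distances from the points to the subspace is at most the threshold?
\item[ii)] Are there $h$ points whose covariance matrix has determinant at most the threshold?
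\item[iii)] Is there an ellipsoid that contains $h$ points and whose squared volume, relative to the unit ball, is at most the threshold?
\end{itemize}

Assume the Exponential Time Hypothesis (ETH)~\cite{IP01}: for some $\varepsilon>0$, 3SAT with $\nu$ variables has no $O(2^{\varepsilon\nu})$-time algorithm. We prove that there is a constant $\delta>0$ such that, in every sufficiently large fixed dimension, (i) cannot be solved in $O(n^{\delta r(d-r)})$ time, and (ii) and (iii) cannot be solved in $O(n^{\delta d^2})$ time (Theorems~\ref{thm:pca}, \ref{thm:mcd} and~\ref{thm:mve}). In particular, none of the problems has an $f(d)\,n^{o(d^2)}$-time algorithm, for any function $f$. Each bound matches the known algorithms up to the value of $\delta$.

The result for (i) also holds for affine subspaces. Those for (ii) and (iii) hold for the customary choice $h=\lfloor (n+d+1)/2\rfloor$, and for any fixed fraction of outliers. All of them hold for points in general position.

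\paragraph{Related work.}
For PCA with outliers, Simonov, Fomin, Golovach and Panolan~\cite{SFGP19} gave an $n^{O(d^2)}$-time algorithm. They also showed that ETH excludes $f(d)\,n^{o(d)}$ time, even for a constant-factor approximation. Theorem~\ref{thm:pca} closes the gap between these two bounds for the exact problem. Approximation and fixed-parameter algorithms are given by Dahiya et al.~\cite{DFPS21}. For exact fit see Khachiyan~\cite{Kha95} and Hardt and Moitra~\cite{HM13}.

In practice the MCD is computed with a heuristic of Rousseeuw and Van Driessen~\cite{RD99}. Bernholt and Fischer~\cite{BF04} gave an exact $n^{O(d^2)}$-time algorithm, and proved NP-hardness when $d$ is part of the input. Bernholt~\cite{Ber05} proved NP-hardness for the MVE and other robust estimators. By John's theorem~\cite{John48}, a smallest enclosing ellipsoid is determined by at most $d(d+3)/2$ points, so enumeration finds the MVE in $n^{O(d^2)}$ time. See Matou\v{s}ek~\cite{Mat95} for the case of few outliers.

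Our starting point is the scaffolding technique of Cabello et al.~\cite{CGKR08}, in the form developed by Giannopoulos, Knauer and Rote~\cite{GKR09}. The latter obtained $n^{\Omega(d)}$ lower bounds for enclosing cylinders, separation by two hyperplanes, and maximum feasible subsystems. Related hardness results in the dimension concern norm maximization over polytopes~\cite{KKW15} and containment of zonotopes~\cite{FGHS25}. Essentially tight bounds for Euclidean $k$-center were recently shown by Blank et al.~\cite{BBC26}.

\section{Preliminaries}

\subsection{Methodology}

In~\cite{GKR09}, a symmetric \emph{scaffolding} forces a solution to make an independent discrete choice in each of $k$ orthogonal subspaces of $\R^d$. \emph{Constraint} objects, each involving two of the subspaces, then rule out pairs of choices. We borrow two devices from that paper. The first is to enforce discreteness by a norm inequality that is tight only at the intended solutions. The second is to read off two choices from a single linear form such as $x_i+nx_j$.

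There is room for only $d$ orthogonal subspaces in $\R^d$. We therefore build the scaffolding in a space of \emph{matrices}, which describe small tilts of a subspace or small deformations of a ball. Every matrix entry carries one choice. Two difficulties arise.

First, an input point does not see an arbitrary linear form in the matrix $X$. Its residual depends, to first order, only on a form $u^TXv$ of rank one. Such forms can still compare two entries in a common row or column, and we show that these comparisons suffice.

Second, the objectives do not count satisfied constraints. We represent each form by a \emph{ladder} of nearly coincident points, and let the number of retained points of the ladder stand for the value of the form. If the forms are symmetric enough, the relevant term of the objective measures how far these numbers are from being the permitted values of a single matrix.

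Section~\ref{sec:scaffold} develops this common part. Sections~\ref{sec:pca}--\ref{sec:mve} realize it for the three problems.

\paragraph{Model of computation.}
We use the Turing machine model. All constructed numbers are rational, and for fixed $d$ they have $O(\log n)$ bits. No rounding is needed. The point sets are multisets; the last remark of Section~\ref{sec:mve} removes the repetitions.

\subsection{Notation}

We write $[m]=\{1,\dots,m\}$, and $e_i$ for the standard unit vectors. For matrices, $\ip AB=\tr(A^TB)$ and $\norm A^2=\ip AA$. For a multiset $T$ of $h$ points with sum $\sigma$, let
\[
M(T)=\sum_{x\in T}xx^T,\qquad C(T)=M(T)-\sigma\sigma^T/h .
\]
Then $C(T)$ is $h$ times the covariance matrix of $T$.

Our reductions start from a problem with $m$ values per variable, and they use a large even integer $K$. The notation $\Os(\cdot)$ hides a factor $f(d)\,m^{c_0}$, where $f$ is computable and $c_0$ is an absolute constant. This factor does not depend on $K$. For vectors and matrices the notation refers to the norm. ``For large $K$'' means that $K$ exceeds finitely many quantities of size $\Os(1)$, among them $m$. Hence $K$ can itself be chosen of the form $f(d)\,m^{O(1)}$, with an absolute constant in the exponent.

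\section{A scaffolding of rank-one matrices}
\label{sec:scaffold}

An instance of the \emph{$p\times q$ grid problem} specifies a set of allowed values in $[m]$ for each cell of a $p\times q$ array. It also specifies a set of allowed pairs of values for any two cells in a common row or column. The question is whether some matrix in $[m]^{p\times q}$ uses only allowed values and pairs. The next lemma is an embedding argument in the style of Marx~\cite{Marx10}, with the greedy routing of Clos networks~\cite{Clos53}.

\begin{lemma}\label{lem:grid}
Assume ETH. There is a $\delta_0>0$ such that, for all fixed $p,q$ with $pq$ sufficiently large, the $p\times q$ grid problem cannot be solved in $O(m^{\delta_0pq})$ time.
\end{lemma}

\begin{proof}
Under ETH there is an $\varepsilon>0$ such that 3-colorability of graphs with $\nu$ vertices and maximum degree~4 cannot be decided in $O(2^{\varepsilon\nu})$ time. This follows from the sparsification lemma~\cite{IPZ01} and the linear-size reductions in~\cite{GJS76}. Take such a graph and let $\nu'=\lceil \nu/(pq)\rceil$. Give every vertex a \emph{home} cell, with at most $\nu'$ vertices per cell.

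We process the edges one at a time. An edge whose endpoints have their homes in rows $i$ and $i'$ is placed in the cells $(i,j)$ and $(i',j)$, for some column $j$. A row receives at most $4q\nu'$ edges in total. So we can always choose $j$ such that the two cells together hold at most $8\nu'$ earlier edges. In the end, every cell holds at most $8\nu'+1$ edges.

The \emph{bag} of a cell consists of the vertices at home there and the endpoints of the edges placed there. It has at most $19\nu'$ vertices. Number its 3-colorings by elements of $[m]$, where $m=3^{19\nu'}$. A value is allowed if it stands for a proper coloring of the subgraph induced by the bag. A pair of allowed values is allowed if the two colorings agree on the common vertices.

A proper coloring of the graph clearly yields a solution. Conversely, suppose that a vertex with home in row $i$ enters bags through an edge placed in $(i,j)$ and $(i',j)$. The first cell shares a row with its home, and the second shares a column with the first. Thus a solution gives the vertex the same color in all its bags. Every edge lies in a bag, so the resulting coloring is proper.

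The instance is built in $m^2\nu^{O(1)}$ time, which is $O(2^{\varepsilon\nu})$ once $pq$ is large. Since $m^{\delta_0pq}=O(3^{19\delta_0\nu})$, we can take $\delta_0=\varepsilon/(19\log_23)$.
\end{proof}

\subsection{Constraint tests}

A \emph{test system} consists of a linear space $\HH$ of matrices, a positive integer $R$, and $N$ \emph{tests} $(A_l,S_l)$. Here $A_l$ is a matrix and $S_l\subseteq\{-R,\dots,R\}$. A test is \emph{free} if $S_l=\{-R,\dots,R\}$. A \emph{solution} is a matrix $X\in\HH$ with $\ip{A_l}X\in S_l$ for all $l$. The system is \emph{tight} with constant $\lambda>0$ if
\begin{equation}\label{eq:tight}
\sum_{l=1}^N\ip{A_l}X^2=\lambda\norm X^2\qquad\text{for all }X\in\HH .
\end{equation}
We say that a system \emph{represents} a grid instance if it has a solution exactly when the instance has one, it can be computed in $\Os(1)$ time, and $N$, $R$ and a common denominator $D$ of the entries of all $A_l$ are $\Os(1)$.

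\begin{lemma}\label{lem:rect}
Every $p\times q$ grid instance is represented by a tight system with $\HH=\R^{p\times q}$, $\lambda=N/(pq)$ and $A_l=u_lv_l^T$, where $u_l,v_l$ are rational unit vectors and $\sum_lA_l=0$. Every solution $X$ is integral and has $\norm X\le R$. (In the notation $\Os$ we take $d=p+q$.)
\end{lemma}

\begin{proof}
Let $a=2m+1$, $b=2m(m+1)$ and $c=b+1$, so that $a^2+b^2=c^2$. As $a$ and $b$ are coprime and $a>m$, the map $(x,y)\mapsto ax+by$ is injective on $[m]^2$. Let $U\subset\R^p$ consist of the unit vectors
\[
\pm e_i\qquad\text{and}\qquad(\pm ae_i\pm be_{i'})/c\quad(i\ne i'),
\]
and define $V\subset\R^q$ in the same way. There is one test $uv^T$ for each $(u,v)\in U\times V$. Both sets are invariant under signed permutations of the coordinates. Hence $\sum_{u\in U}u=0$ and $\sum_{u\in U}uu^T=(|U|/p)I$, and likewise for $V$. This gives $\sum_lA_l=0$ and~\eqref{eq:tight}.

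Let $R=c^2mpq$ and $D=c^2$. The \emph{scaffolding test} $(e_i,e_j)$ accepts the numbers $c^2x$ for which $x$ is allowed in cell $(i,j)$. The \emph{constraint test} $(e_i,(ae_j+be_{j'})/c)$ accepts the numbers $c(ax+by)$ for which $(x,y)$ is allowed in the cells $(i,j),(i,j')$. The tests $((ae_i+be_{i'})/c,e_j)$ do the same for the columns. All other tests are free.

The scaffolding tests force $X=c^2X^0$, where $X^0\in[m]^{p\times q}$ has allowed entries. Such an $X$ is integral, has $\norm X\le R$, and passes all free tests. By injectivity, it passes the constraint tests exactly if $X^0$ solves the grid instance.
\end{proof}

For ellipsoids we need tests of the form $zz^T$. Tightness then says that the vectors $z$ have the same fourth moments as the sphere, as in a spherical design~\cite{DGS77}. We achieve this by the standard method of mixing orbits of a finite group.

\begin{lemma}\label{lem:sym}
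Let $d=p+q\ge11$, and let $\HH$ be the space of symmetric $d\times d$ matrices of trace zero. Every $p\times q$ grid instance is represented by a tight system on $\HH$ with $\lambda=2N/(d(d+2))$ and $A_l=z_lz_l^T$, where the $z_l$ are rational unit vectors. Moreover:
\begin{itemize}
\item[\rm(a)] the multiset of the $z_l$ is invariant under $z\mapsto-z$, and $\sum_lz_lz_l^T=(N/d)I$;
\item[\rm(b)] each of the vectors $\pm e_i$ occurs in a test with $S_l=\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Start from the system of Lemma~\ref{lem:rect}, and call its range $R_0$. The \emph{seeds} are the unit vectors
\[
(3u,4v)/5,\qquad(u,0),\qquad(0,v)\qquad(u\in U,\ v\in V).
\]
Let $k=\lfloor\sqrt d\rfloor$, and let $z_0$ have $k^2$ coordinates equal to $1/k$ and the others zero. All these vectors have coordinates in $\frac1{5ck}\mathbb Z$. Put $D=(5ck)^2$.

For a unit vector $z$, let $\ex(z)$ be the sum of the fourth powers of its coordinates, minus $3/(d+2)$. A seed has at most four nonzero coordinates, so $\ex(z)\ge1/4-3/(d+2)>0$. On the other hand $\ex(z_0)=1/k^2-3/(d+2)<0$, because $d+2\le k^2+2k+2<3k^2$. Thus
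\[
w_0=(d+2)D^2\sum_{\text{seeds }z}\ex(z)\qquad\text{and}\qquad w_1=-(d+2)D^2\ex(z_0)
\]
are positive integers of size $\Os(1)$. Take $w_0$ copies of $z_0$ and $w_1$ copies of every seed, and apply all $2^dd!$ signed permutations to each of them. This gives the list $z_1,\dots,z_N$. It satisfies (a), and $\sum_l\ex(z_l)=0$.

Let $\alpha=\sum_lz_{l1}^4$ and $\beta=\sum_lz_{l1}^2z_{l2}^2$. By symmetry, $d\alpha=3N/(d+2)$ and $d\alpha+d(d-1)\beta=N$. Hence $\beta=N/(d(d+2))$ and $\alpha=3\beta$. Monomials with an odd exponent sum to zero over the list. So for every symmetric $Y$,
\[
\sum_l(z_l^TYz_l)^2=\alpha\sum_iY_{ii}^2+\beta\sum_{i\ne j}\bigl(Y_{ii}Y_{jj}+2Y_{ij}^2\bigr)=\beta(\tr Y)^2+2\beta\norm Y^2,
\]
which proves~\eqref{eq:tight}.

Let $R=DR_0$. Consider the copies of the seeds that come from the identity permutation. The seeds $(u,0)$ and $(0,v)$ get the set $\{0\}$, which gives (b). The seed $(3u,4v)/5$ gets the set of the test $uv^T$, multiplied by the integer $24D/25$. All other tests are free.

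If $X$ solves the old system, let
\[
Y=D\begin{pmatrix}0&X\\X^T&0\end{pmatrix}.
\]
For $z=(z',z'')$ in the list, $z^TYz=2D\,z'^TXz''$ is an integer of absolute value at most $D\norm X\le R$. It equals $(24D/25)\,u^TXv$ for $z=(3u,4v)/5$, and it vanishes on the other seeds. So $Y$ is a solution. Conversely, the tests $(u,0)$ and $(0,v)$ force the two diagonal blocks of any solution $Y$ to vanish. Then $Y$ has the displayed form, and the remaining seeds show that $X$ solves the old system.
\end{proof}

\subsection{Ladders}

Fix a system from Lemma~\ref{lem:rect} or~\ref{lem:sym}. Let $\chi_l(j)=0$ if $j\in S_l$ and $\chi_l(j)=1$ otherwise, and let $\varphi_l(j)=j^2+\chi_l(j)$. For $s\in\{-R,\dots,R\}^N$ define
\[
A(s)=\sum_ls_lA_l,\qquad\Delta(s)=\sum_l\varphi_l(s_l)-\norm{A(s)}^2/\lambda .
\]
Call $s$ \emph{balanced} if $\sum_ls_l=0$, and put $\gamma=1/(2ND^2)$. The inequality $\Delta(s)\ge0$ is the norm inequality announced above.

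\begin{lemma}\label{lem:defect}
For balanced $s$,
\begin{equation}\label{eq:defect}
\Delta(s)=\sum_l\chi_l(s_l)+\min_{X\in\HH}\sum_l\bigl(s_l-\ip{A_l}X\bigr)^2 .
\end{equation}
If $X$ is a solution, then $s_l=\ip{A_l}X$ defines a balanced vector with $\Delta(s)=0$. If there is no solution, then $\Delta(s)\ge\gamma$ for all balanced $s$.
\end{lemma}

\begin{proof}
We have $A(s)\in\HH$; in the symmetric case this is because $\tr A(s)=\sum_ls_l=0$. By~\eqref{eq:tight}, the last sum in~\eqref{eq:defect} equals $\sum_ls_l^2-2\ip{A(s)}X+\lambda\norm X^2$. It is minimized at $X=A(s)/\lambda$, and~\eqref{eq:defect} follows.

In both systems $\sum_lA_l$ is orthogonal to $\HH$. So a solution gives a balanced vector, and $\Delta(s)=0$ by~\eqref{eq:defect}. If there is no solution, then~\eqref{eq:defect} is positive for every balanced $s$. By its definition and the value of $\lambda$, the number $\Delta(s)$ is an integer multiple of $\gamma$.
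\end{proof}

The \emph{ladder} of test $l$ has $2R$ \emph{rungs} $(l,j)$, $-R<j\le R$, with heights
\[
\theta_{lj}=\varphi_l(j)-\varphi_l(j-1)=\Os(1).
\]
A \emph{selection} is a set $J$ of rungs. It defines a vector $s$ by the rule that $J$ has $R+s_l$ rungs in ladder $l$. Note that $s$ is balanced exactly if $|J|=NR$. Let $\theta(J)$ be the sum of the heights in $J$, and put
\[
\val(J)=\theta(J)-\norm{A(s)}^2/\lambda,\qquad\omega=\gamma/2-\sum_l\varphi_l(-R).
\]

\begin{lemma}\label{lem:ladder}
If the system has a solution, some selection of size $NR$ has $\val(J)=\omega-\gamma/2$. Otherwise, every selection of size $NR$ has $\val(J)\ge\omega+\gamma/2$.
\end{lemma}

\begin{proof}
The heights are nondecreasing in $j$, since
\[
\theta_{l,j+1}-\theta_{lj}=2+\chi_l(j+1)-2\chi_l(j)+\chi_l(j-1)\ge0 .
\]
So the heights of any $R+s_l$ rungs of ladder $l$ add up to at least $\varphi_l(s_l)-\varphi_l(-R)$, with equality for the rungs $j\le s_l$. Hence $\val(J)\ge\Delta(s)+\omega-\gamma/2$, and for every $s$ some selection attains equality. Now apply Lemma~\ref{lem:defect}.
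\end{proof}

\section{Principal component analysis with outliers}
\label{sec:pca}

Let $p=r$ and $q=d-r$, and write $\R^d=\R^p\times\R^q$. Given a $p\times q$ grid instance, we take the system of Lemma~\ref{lem:rect}. The \emph{anchors} are $K/2$ copies of each point $(\pm e_i,0)$, $i\in[p]$, and $K^2$ copies of the origin. They keep the best subspace close to $\R^p\times\{0\}$. For each rung $(l,j)$ we add the \emph{ladder point}
\[
\Bigl(u_l,\ \bigl(1+\tfrac{\lambda\theta_{lj}}{2K}\bigr)v_l\Bigr).
\]
Let $n$ be the total number of points, and let $h=n-NR$.

For a set $T$ of $h$ points, let $\cost(T)$ be the smallest sum of squared distances from $T$ to a $p$-dimensional linear subspace. Only $NR=\Os(1)$ points are missing from $T$, so
\[
M(T)=\begin{pmatrix}KI+B_1&B\\B^T&B_2\end{pmatrix}\qquad\text{with }B_1,B,B_2=\Os(1).
\]

\begin{lemma}\label{lem:cost}
For large $K$, $\cost(T)=\tr B_2-\norm B^2/K+\Os(K^{-2})$.
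\end{lemma}

\begin{proof}
The distance from a point $(x,y)$ to the graph of the linear map $B^T/K\colon\R^p\to\R^q$ is at most $\norm{y-B^Tx/K}$. Summing the squares over $T$ gives
\[
\cost(T)\le\tr B_2-2\norm B^2/K+\ip{BB^T}{KI+B_1}/K^2,
\]
which is the required upper bound.

For the lower bound, take any $p$-dimensional subspace, and let
\[
P=\begin{pmatrix}P_1&P_0\\P_0^T&P_2\end{pmatrix}
\]
be the orthogonal projection onto its orthogonal complement. The sum of squared distances is $\ip P{M(T)}$. Let $\tau=\tr P_1$. Since $\tr P=q$, the positive semidefinite matrices $P_1$ and $I-P_2$ both have trace $\tau$. From $P^2=P$ we get $P_0P_0^T=P_1-P_1^2$, so $\norm{P_0}^2\le\tau$. With $\rho=\norm{B_1}+\norm{B_2}$,
\begin{align*}
\ip P{M(T)}&=K\tau+\ip{P_1}{B_1}+2\ip{P_0}B+\tr B_2-\ip{I-P_2}{B_2}\\
&\ge\tr B_2+(K-\rho)\tau-2\norm B\sqrt\tau\\
&\ge\tr B_2-\norm B^2/(K-\rho).
\end{align*}
As $\rho=\Os(1)$, the lemma follows.
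\end{proof}

\paragraph{Reduction.}
Suppose that $T$ misses $g$ anchors. Its ladder points then form a selection $J$ of size $NR+g$, with associated vector $s$. Using $\norm{v_l}=1$ and $\sum_lA_l=0$, we find
\begin{align*}
\tr B_2&=NR+g+\lambda\theta(J)/K+\Os(K^{-2}),\\
B&=\sum_l(R+s_l)A_l+\Os(K^{-1})=A(s)+\Os(K^{-1}).
\end{align*}
Lemma~\ref{lem:cost} therefore gives
\begin{equation}\label{eq:pca}
\cost(T)=NR+g+\frac\lambda K\val(J)+\Os(K^{-2}).
\end{equation}

\begin{lemma}\label{lem:pca}
For large $K$, some $h$ points have cost at most $NR+\lambda\omega/K$ if and only if the grid instance has a solution.
\end{lemma}

\begin{proof}
If $g\ge1$, then~\eqref{eq:pca} is at least $NR+1-\Os(K^{-1})$, which exceeds the threshold. The sets with $g=0$ correspond to the selections of size $NR$. For large $K$ the error in~\eqref{eq:pca} is below $\lambda\gamma/(4K)$, and Lemma~\ref{lem:ladder} applies.
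\end{proof}

The same instance serves for affine subspaces. A best affine subspace passes through the centroid, so $\ip P{M(T)}$ is replaced by $\ip P{C(T)}$. The anchors sum to zero, hence the sum of $T$ is $\sigma=\Os(1)$. Since $h\ge K^2$, we have
\begin{equation}\label{eq:center}
C(T)=M(T)+\Os(K^{-2}),
\end{equation}
and~\eqref{eq:pca} is unchanged.

For fixed $d$, both $n$ and the time of the construction are $O(m^{c_1})$, with an absolute constant $c_1$. Lemmas~\ref{lem:grid} and~\ref{lem:pca} yield the following, with $\delta=\delta_0/c_1$.

\begin{theorem}\label{thm:pca}
Assume ETH. There is a $\delta>0$ such that, for every sufficiently large fixed $d$ and every $1\le r<d$, PCA with outliers cannot be solved in $O(n^{\delta r(d-r)})$ time. This holds for linear and for affine subspaces.
\end{theorem}

\paragraph{Remark.}
The exponent has the right order for every $r$, as one sees by running the method of~\cite{SFGP19} in coordinate charts. A subspace is the graph of a linear or affine map over some $r$ of the coordinates, and this map has $O(r(d-r))$ parameters. The squared distances to the points are rational functions of these parameters, of degree bounded in terms of $d$. For fixed $d$, the sign patterns of their pairwise differences can be listed in $n^{O(r(d-r))}$ time~\cite{BPR06}. Each pattern determines $h$ nearest points, to which ordinary PCA is applied.

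\section{Minimum covariance determinant}
\label{sec:mcd}

Let $p=\lfloor d/2\rfloor$ and $q=d-p$. Given a $p\times q$ grid instance, we now take the system of Lemma~\ref{lem:sym}. The anchors are $2K$ copies of each point $\pm e_i/2$, $i\in[d]$, and $K^2$ copies of the origin. Together they contribute $KI$ to the matrix $M$. For each rung $(l,j)$ we add the ladder point
\[
\bigl(1+\tfrac{\lambda\theta_{lj}}{4K}\bigr)z_l .
\]
Again $n$ is the total number of points and $h=n-NR$. Equation~\eqref{eq:center} holds for every set $T$ of $h$ points, for the same reason as before. Let $K'=K+NR/d$.

\begin{lemma}\label{lem:det}
Let $K$ be large, and let $T$ be a set of $h$ points.
\begin{itemize}
\item[\rm(a)] If $T$ misses an anchor, then $\det(C(T)/K')\ge1+\frac3{4K}-\Os(K^{-2})$.
\item[\rm(b)] If $T$ consists of all anchors and a selection $J$, then
\[
\det(C(T)/K')=1+\frac\lambda{2K^2}\val(J)+\Os(K^{-3}).
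\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $C(T)=K'(I+E)$. The matrix $E$ is symmetric and $E=\Os(K^{-1})$. Expanding the product of the eigenvalues of $I+E$ gives
\begin{equation}\label{eq:det}
\det(I+E)=1+\tr E+\tfrac12\bigl((\tr E)^2-\norm E^2\bigr)+\Os(K^{-3}).
\end{equation}

(a) If $g\ge1$ anchors are missing, then $T$ has $NR+g$ ladder points. An anchor has squared norm at most $1/4$, and a ladder point has squared norm $1+\Os(K^{-1})$. Hence $\tr C(T)\ge dK'+3g/4-\Os(K^{-1})$. So $\tr E\ge\frac3{4K}-\Os(K^{-2})$, and the claim follows from~\eqref{eq:det}.

(b) Ladder $l$ contributes $R+s_l$ points, and $R\sum_lz_lz_l^T=(NR/d)I$. Therefore
\[
C(T)=K'I+A(s)+\frac\lambda{2K}\sum_{(l,j)\in J}\theta_{lj}z_lz_l^T+\Os(K^{-2}).
\]
Here $|J|=NR$, so $\tr A(s)=0$. Since $1/K'=1/K+\Os(K^{-2})$, we obtain
\[
\tr E=\frac{\lambda\theta(J)}{2K^2}+\Os(K^{-3}),\qquad\norm E^2=\frac{\norm{A(s)}^2}{K^2}+\Os(K^{-3}).
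\]
Substituting into~\eqref{eq:det} completes the proof.
\end{proof}

\paragraph{Reduction.}
We compare $\det(C(T)/K')$ with $1+\lambda\omega/(2K^2)$. For large $K$, the sets in case (a) lie above this threshold, and the error in case (b) is below $\lambda\gamma/(8K^2)$. Lemma~\ref{lem:ladder} now gives:

\begin{lemma}\label{lem:mcd}
For large $K$, some set $T$ of $h$ points has $\det(C(T)/K')\le1+\lambda\omega/(2K^2)$ if and only if the grid instance has a solution.
\end{lemma}

Multiplying by $(K'/h)^d$ turns this into a rational threshold for the covariance determinant. The construction again takes $O(m^{c_1})$ time for fixed $d$, with $c_1$ absolute, and $pq\ge d^2/5$. With Lemma~\ref{lem:grid} we arrive at our second result.

\begin{theorem}\label{thm:mcd}
Assume ETH. There is a $\delta>0$ such that, for every sufficiently large fixed $d$, the minimum covariance determinant problem in $\R^d$ cannot be solved in $O(n^{\delta d^2})$ time.
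\end{theorem}

\section{Minimum volume ellipsoid}
\label{sec:mve}

We use the same test system as in Section~\ref{sec:mcd}. An enclosing ellipsoid is affected only by the extreme retained points of a ladder, so we space the points differently. Let $\psi_l(j)=j+\chi_l(j)/2$, which is increasing in $j$. For every test $l$ and every $-R\le j\le R$ we take the point
\[
x_{lj}=\bigl(1+\psi_l(j)/K\bigr)z_l .
\]
The points $x_{l,-R}$ serve as anchors and are taken $K$ times each. As before, $h=n-NR$.

We write an ellipsoid as $\EE=\{x\mid(x-x_0)^TQ(x-x_0)\le1\}$, with $Q$ positive definite. Its squared volume relative to the unit ball is $1/\det Q$. Put
\[
\eta=\frac{4NR^2}{\lambda K^2}=\Os(K^{-2}).
\]

\begin{lemma}\label{lem:mve1}
For large $K$, if the test system has a solution, then some ellipsoid with $\det Q\ge1-\eta$ contains $h$ of the points.
\end{lemma}

\begin{proof}
Let $Y$ be a solution and $s_l=z_l^TYz_l$. By~\eqref{eq:tight}, $\norm Y^2\le NR^2/\lambda$. Take $x_0=0$ and $Q=I-2Y/K$. The eigenvalues $\mu$ of $2Y/K$ sum to zero, and for large $K$ they satisfy $|\mu|\le1/2$. Thus $Q$ is positive definite. From $\ln(1-\mu)\ge-\mu-\mu^2$ we get $\det Q\ge e^{-\eta}\ge1-\eta$.

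Since $\psi_l(s_l)=s_l$, the point $x=x_{l,s_l}$ satisfies
\[
x^TQx=\Bigl(1+\frac{s_l}K\Bigr)^2\Bigl(1-\frac{2s_l}K\Bigr)=1-\frac{s_l^2}{K^2}\Bigl(3+\frac{2s_l}K\Bigr)\le1 .
\]
So $\EE$ contains all $x_{lj}$ with $j\le s_l$. The vector $s$ is balanced, hence $\EE$ misses at most $\sum_l(R-s_l)=NR$ points.
\end{proof}

The converse is a stability version of John's argument~\cite{John48} that a ball with isotropic contact points is optimal.

\begin{lemma}\label{lem:mve2}
For large $K$, if some ellipsoid with $\det Q\ge1-3\eta$ contains $h$ of the points, then the test system has a solution.
\end{lemma}

\begin{proof}
As $K>NR$, the ellipsoid $\EE$ contains every anchor. Let $s_l$ be the largest $j$ with $x_{lj}\in\EE$. At least $\sum_l(R-s_l)$ points are missed, so $\sum_ls_l\ge0$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:trace}
\tr Q\ge d(1-3\eta).
\end{equation}
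Let $t_l=1+\psi_l(s_l)/K$ and $y=Qx_0$. Expand the condition $t_lz_l\in\EE$, drop the term $x_0^TQx_0\ge0$, and divide by $t_l$. This gives
\[
\xi_l:=1/t_l-t_l\,z_l^TQz_l+2z_l^Ty\ \ge\ 0 .
\]

We first obtain a rough estimate. We have $\sum_lz_l=0$ and $t_l=1+\Os(K^{-1})$, and the nonnegative numbers $z_l^TQz_l$ sum to $(N/d)\tr Q$. Therefore
\[
0\le\sum_l\xi_l\le N+\Os(K^{-1})-\bigl(1-\Os(K^{-1})\bigr)\frac Nd\tr Q .
\]
This shows that $\tr Q=\Os(1)$ and, by~\eqref{eq:trace}, that every $\xi_l$ is $\Os(K^{-1})$. Consequently $z_l^TQz_l-2z_l^Ty=1+\Os(K^{-1})$ for all $l$. Adding the relations for $z_l$ and $-z_l$ gives $z_l^TQz_l=1+\Os(K^{-1})$.

Now let $Y=K(I-Q)/2$. The rough estimate says that $z_l^TYz_l=\Os(1)$, and~\eqref{eq:trace} says that $\tr Y\le\Os(K^{-1})$. Substituting $Q=I-2Y/K$ into the definition of $\xi_l$, we get
\begin{equation}\label{eq:lin}
s_l+\tfrac12\chi_l(s_l)+\tfrac12K\xi_l=z_l^TYz_l+Kz_l^Ty+\Os(K^{-1}).
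\end{equation}
Summing over $l$ gives
\[
\sum_ls_l+\frac12\sum_l\chi_l(s_l)+\frac12\sum_lK\xi_l=\frac Nd\tr Y+\Os(K^{-1})\le\Os(K^{-1}).
\]
The three sums on the left are nonnegative, and the first two are integers. So for large $K$ the vector $s$ is balanced, all $\chi_l(s_l)$ vanish, and $K\xi_l=\Os(K^{-1})$. Equation~\eqref{eq:lin} becomes
\[
s_l=z_l^TYz_l+Kz_l^Ty+\Os(K^{-1}).
\]
For the tests in Lemma~\ref{lem:sym}(b) we have $s_l=0$, and so $Y_{ii}\pm Ky_i=\Os(K^{-1})$. Thus both $Ky$ and the diagonal of $Y$ are $\Os(K^{-1})$. Let $Y'\in\HH$ be $Y$ with its diagonal set to zero. Then $s_l-z_l^TY'z_l=\Os(K^{-1})$ for all $l$, and~\eqref{eq:defect} gives $\Delta(s)=\Os(K^{-2})$. For large $K$ this is less than $\gamma$, so Lemma~\ref{lem:defect} provides a solution.
\end{proof}

\paragraph{Reduction.}
We use the threshold $1/(1-2\eta)$ for the squared relative volume. Flat ellipsoids play no role, since any $h$ points include a positive multiple of every $\pm e_i$. By Lemmas~\ref{lem:mve1} and~\ref{lem:mve2}, the answer is yes exactly if the grid instance has a solution. The size of the instance is bounded as in Section~\ref{sec:mcd}, and Lemma~\ref{lem:grid} gives our last theorem.

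\begin{theorem}\label{thm:mve}
Assume ETH. There is a $\delta>0$ such that, for every sufficiently large fixed $d$, the minimum volume ellipsoid problem in $\R^d$ cannot be solved in $O(n^{\delta d^2})$ time.
\end{theorem}

\paragraph{Remark (the number of outliers).}
Theorems~\ref{thm:mcd} and~\ref{thm:mve} remain true if we require $h=\lfloor(n+d+1)/2\rfloor$, or $h=\lceil\alpha n\rceil$ for a fixed rational $0<\alpha<1$. For large $K$, our $h$ is at least the required value. Keep $h$ and the threshold fixed, and add the \emph{far} points $\Lambda(i,i^2,\dots,i^d)$, $i=1,2,\dots$, until equality holds. This takes $O(n)$ points.

Consider a set $T$ of $h$ points that uses a far point. If it uses $d+1$ of them, they span a simplex of volume at least $\Lambda^d/d!$. Otherwise $T$ misses at most $NR+d<K$ of the original points. Its convex hull then contains the origin, the points $e_2/2,\dots,e_d/2$ and a far point, and so has volume at least $\Lambda/(2^{d-1}d!)$. In both cases every ellipsoid containing $T$ is large. So is $\det C(T)$, because $T$ lies in the ellipsoid with matrix $Q=C(T)^{-1}$ around its centroid. For a suitable $\Lambda=K^{O(d)}$, all such sets exceed the threshold, and the answer does not change.

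\paragraph{Remark (general position).}
All three theorems hold even if no $d+1$ points lie on a hyperplane. In this remark, the constants in the exponents may depend on $d$; they affect only the bit length. Scale the instance so that its coordinates are integers of size $n^{O(1)}$. As in~\cite{EC95}, move the $i$-th point by $\zeta(i,i^2,\dots,i^d)$. The orientation determinant of any $d+1$ points is a polynomial in $\zeta$ with integer coefficients of size $n^{O(1)}$. Its leading coefficient is a nonzero Vandermonde determinant. Hence it does not vanish at $\zeta=n^{-c_2}$ if $c_2$ is large enough.

In each of our instances, the optimum differs from the threshold by at least $n^{-O(1)}$. The perturbation changes $\cost(T)$ and $\det C(T)$ by at most $\zeta n^{O(1)}$. In the ellipsoid instances, the convex hull of any $h$ points is full-dimensional and has integer vertices, so it contains a ball of radius $n^{-O(1)}$. Its smallest enclosing volume therefore changes by a factor $1\pm\zeta n^{O(1)}$. For large $c_2$ the answer is preserved in all three problems.

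\end{document}
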